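\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Quasi-stationarity by a two-particle argument]{QUASI-STATIONARITY
FOR POPULATION DIFFUSIONS BY A TWO-PARTICLE ARGUMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattiaux, Collet, Lambert,
Mart\'inez, M\'el\'eard and San Mart\'in on generalized Feller diffusions:
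exponential convergence to the Yaglom limit, existence and ergodicity of the
$Q$-process, and uniqueness of the quasi-stationary distribution under strong
competition. Their assumption on the derivative of the growth function is not
needed.

All the assertions come from one inequality, which says that two independent
copies of the diffusion are very likely to have met if both survive for a long
time. The proof uses It\^o's formula, Girsanov's theorem and the strong Markov
property. It involves no spectral theory, no transition densities, no Harnack
inequality and no general criterion for ergodicity or quasi-stationarity.
\end{abstract}

\maketitle

\textit{Key words.} quasi-stationary distribution, generalized Feller
diffusion, Yaglom limit, $Q$-process, coupling, coming down from infinity.
\medskip

\textit{MSC 2020 subject.} Primary 60J60; secondary 60J70, 92D25.

\section{\bf Introduction}

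The purpose of this work is to obtain by elementary means the long time
behavior of some population models conditioned on survival. A change of
variable turns these models into Kolmogorov diffusions, and the argument is
carried out for the latter.
\medskip

Let $B$ be a standard Brownian motion, let $q\in C^1((0,\infty))$, and let $X$
solve
\begin{equation}\label{eqX}
dX_t=dB_t-q(X_t)\,dt,\qquad X_0=x>0 .
\end{equation}
We write $T_y$ for the hitting time of $y>0$ and $T_0=\lim_n T_{1/n}$, and we
set $X_t=0$ for $t\ge T_0$. A probability measure $\nu$ on $(0,\infty)$ is a
\emph{quasi-stationary distribution} ({\it q.s.d.}) if
$\PP_\nu(X_t\in\bullet\mid T_0>t)=\nu$ for every $t$. It is the \emph{Yaglom
limit} if $\PP_x(X_t\in\bullet\mid T_0>t)\to\nu$ for every $x>0$. The
\emph{$Q$-process} is the process whose law on each time interval $[0,s]$ is
the limit of $\PP_x(\bullet\mid T_0>t)$ as $t\to\infty$. Finally, $X$
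\emph{comes down from infinity} if $\lim_{x\to\infty}\PP_x(T_y<t)>0$ for some
$y,t>0$. The total variation distance between two probability measures is
$\|\rho-\rho'\|=\sup_{0\le f\le1}|\rho(f)-\rho'(f)|$.

The same vocabulary applies to the \emph{generalized Feller diffusions}
\begin{equation}\label{eqZ}
dZ_t=\sqrt{\gamma Z_t}\,dB_t+h(Z_t)\,dt,\qquad
\gamma>0,\quad h\in C^1([0,\infty)),\quad h(0)=0,
\end{equation}
which are absorbed at $0$. The basic example is the logistic model
$h(z)=rz-cz^2$.
\medskip

The spectral approach to these questions goes back to Mandl \cite{Mandl}.
Cattiaux, Collet, Lambert, Mart\'inez, M\'el\'eard and San Mart\'in
\cite{CCLMMS} extended it to the singular drifts produced by \eqref{eqZ}. Their
proof combines Dirichlet forms, the spectrum of a Schr\"odinger operator, heat
kernel estimates and the parabolic Harnack inequality. The hypotheses were later
weakened in \cite{Littin,HK}, still by spectral methods, and \cite{HZ} builds on
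these works. Two other routes are now available. The first is to check one of
the general criteria of Champagnat and Villemonais \cite{CV16,CV23}; see
\cite{CV18} for diffusions coming down from infinity, and \cite{CV23} for those
that need not. The second is to prove that the killed semigroup is compact or
quasi-compact on a weighted space, and to apply a theorem of Krein--Rutman type
\cite{FRS,GNW,Vil}; see \cite{LZZ} for a recent application to nonlinear
branching processes. On both routes the convergence is supplied by a general
theorem with a substantial proof of its own. Here it is proved directly, from
textbook facts on stochastic differential equations \cite{IW}.

The closest antecedent of our method is the work of Douc, Fort, Moulines and
Priouret \cite{DFMP} on the stability of filters, which follows Kleptsyna and
Veretennikov \cite{KV}. We borrow from it the idea of running two independent
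copies and of separating their trajectories according to the time spent
together in a compact set. In \cite{DFMP} the gain at each visit comes from
two-sided bounds on the transition kernel. We replace these bounds by two facts
special to dimension one: paths which change order must meet, and the survival
probability is monotone in the starting point. The exchange of two paths at
their meeting time is the classical device of Doeblin and of Karlin and McGregor
\cite{KM}, and couplings of one-dimensional diffusions were already applied to
quasi-stationarity in \cite{CV18}. Our Lyapunov condition is of the type
introduced by Donsker and Varadhan \cite{DV}, and variants of it appear in
\cite{DFMP,FRS,GNW}. Once the initial condition is known to be forgotten, we
construct the limiting objects by Cauchy arguments, in the spirit of
\cite{CV16}.
\medskip

In Section \ref{secdiff} we introduce our hypothesis (L), which holds as soon
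as $q$ tends to $+\infty$ at both ends of $(0,\infty)$, and we collect some
simple estimates. Section \ref{sectwo} contains the two-particle inequality
(Proposition \ref{proptwo}). From it we deduce the Yaglom limit in Section
\ref{secyaglom} and the $Q$-process in Section \ref{secQ}. In Section
\ref{secinfty} we show that the Lyapunov function in (L) can be taken bounded
when $1/q$ is integrable at infinity, which gives uniqueness.

The last section returns to \eqref{eqZ} and derives the following statement.

\begin{theorem}\label{thmmain}
Let $Z$ solve \eqref{eqZ}, and assume that
\begin{equation}\label{eqh}
\lim_{z\to\infty}\frac{h(z)}{\sqrt z}=-\infty .
\end{equation}
\begin{itemize}
\item[(i)] There is a {\it q.s.d.} $\nu$ such that, for every initial law on
$(0,\infty)$ with bounded support, the law of $Z_t$ given $Z_t\ne0$ tends to
$\nu$ exponentially fast in total variation.
\item[(ii)] The $Q$-process exists and has a unique invariant probability
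measure, to which its law converges in total variation from any initial law.
This measure has a nondecreasing density with respect to $\nu$.
\item[(iii)] If moreover $\int^\infty dz/(-h(z))<\infty$, then $Z$ comes down
from infinity, the convergence in (i) holds for every initial law on
$(0,\infty)$, and $\nu$ is the only {\it q.s.d.}
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{CCLMMS} (Theorems 1.1 and 8.2 there),
which also assumes that $zh'(z)/h(z)^2\to0$. The support in (i) is allowed to
reach the origin.

\section{\bf Diffusions on the half line with a Lyapunov function}
\label{secdiff}

Let $Lf=\frac12f''-qf'$. Throughout Sections \ref{secdiff} to \ref{secQ} we
assume the following.
\medskip

\noindent{\bf Hypothesis (L):} $X$ does not reach $+\infty$ in finite time, and
there is a $C^2$ function $V:(0,\infty)\to[1,\infty)$ such that
$$
W(x):=-\frac{LV(x)}{V(x)}\longrightarrow+\infty
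\qquad\text{as } x\to0 \text{ and as } x\to\infty .
$$
Since $W$ is continuous, we can fix $w\ge0$ with $W\ge-w$.

\begin{example}\label{exq}
Suppose that $q\to+\infty$ at $0$ and at $\infty$. Then (L) holds with
$$
V(x)=e^x,\qquad W=q-\tfrac12 .
$$
There is no explosion: if $b\ge X_0$ and $q\ge0$ on $[b,\infty)$, then
considering the last visit to $b$ gives $X_t\le b+2\sup_{s\le t}|B_s|$.
\hfill$\diamondsuit$
\end{example}

The killed semigroup and the survival probability are denoted by
$$
P_tf(x)=\EE_x[f(X_t);\,T_0>t],\qquad u_t(x)=\PP_x(T_0>t).
$$
For a finite nonzero measure $\rho$ on $(0,\infty)$ we put
$c(\rho)=\int\PP_x(1<X_1<2)\,\rho(dx)$.

\begin{lemma}\label{lembasic}
\begin{itemize}
\item[(i)] $u_t(x)$ is nonincreasing in $t$ and nondecreasing in $x$.
\item[(ii)] If $K\subset(0,\infty)$ is compact and $I\subset(0,\infty)$ is a
nonempty open interval, then $\inf_{x\in K}\PP_x(X_1\in I)>0$.
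\item[(iii)] There is $\theta\ge0$ such that
$\rho(u_t)\ge c(\rho)e^{-\theta t}>0$ for all $\rho$ and $t$.
\item[(iv)] For all $x>0$ and $t\ge0$,
\begin{equation}\label{eqFK}
\EE_x\Big[V(X_t)\exp\Big(\int_0^tW(X_s)\,ds\Big);\,T_0>t\Big]\le V(x).
\end{equation}
In particular $P_tV\le e^{wt}V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A path starting from $y>x$ visits $x$ before it is absorbed. Apply the
strong Markov property at $T_x$.

(ii) Take an open interval $J$ with compact closure in $(0,\infty)$, which
contains $K$ and meets $I$. Let $\Gamma$ be the set of paths that stay in $J$
during $[0,1]$ and end in $I$. The values of $q$ outside $J$ do not affect
$\PP_x(\Gamma)$, so we may suppose that $q$ is Lipschitz on $\RR$ with
$|q|\le M$. By Girsanov's theorem, the density of $\PP_x$ on $[0,1]$ with
respect to the Wiener measure $\WW_x$ is
$$
D=\exp\Big(-\int_0^1q(\omega_s)\,d\omega_s-\frac12\int_0^1q^2(\omega_s)\,ds\Big),
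$$
and $\int D^{-1}d\WW_x\le e^{M^2}$. The Cauchy--Schwarz inequality gives
$\WW_x(\Gamma)^2\le e^{M^2}\PP_x(\Gamma)$. The function $x\mapsto\WW_x(\Gamma)$
is positive on $K$, and it is lower semicontinuous because $\Gamma$ is open.
Its infimum on $K$ is therefore positive.

(iii) By (ii), both $c(\rho)$ and
$e^{-\theta}:=\inf_{1\le x\le2}\PP_x(1<X_1<2)$ are positive. Require $X$ to be
in $(1,2)$ at the times $1,2,\dots,\lfloor t\rfloor+1$, and use the Markov
property.

(iv) Let $\zeta_n$ be the exit time from $(1/n,n)$. Since $LV+WV=0$, It\^o's
formula shows that $V(X_t)\exp(\int_0^tW(X_s)\,ds)$, stopped at $\zeta_n$, is a
positive martingale. This proves \eqref{eqFK} with $\zeta_n$ in place of $T_0$.
Let $n\to\infty$ and use monotone convergence.
\end{proof}

\section{\bf Two surviving particles}\label{sectwo}

The lower bound in Lemma \ref{lembasic}(iii) is crude. It will be enough
because the constant $A$ in the next statement is arbitrary.

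\begin{proposition}\label{proptwo}
For every $A>0$ there is $\alpha\in(0,1)$ such that, for all $x,y>0$, all
$t\ge0$ and all Borel functions $0\le f\le1$,
\begin{equation}\label{eqtwo}
\big|P_tf(x)\,u_t(y)-u_t(x)\,P_tf(y)\big|
\le4e^{-\alpha t}u_t(x)u_t(y)+e^{-At}V(x)V(y).
\end{equation}
\end{proposition}

\begin{proof}
Under $\PP=\PP_{x,y}$, let $X$ and $Y$ solve \eqref{eqX} from $x$ and $y$, with
independent Brownian motions. The pair $(X,Y)$ is strong Markov. Put
$$
\tau=\inf\{s\ge0:X_s=Y_s\},\qquad S_t=\{X_t>0,\ Y_t>0\},
$$
so that $\PP(S_t)=u_t(x)u_t(y)$. The left hand side of \eqref{eqtwo} equals
$|\EE[f(X_t)-f(Y_t);S_t]|$. On $\{\tau\le t\}$, the conditional law of
$(X_t,Y_t)$ given the past up to $\tau$ is symmetric, so this event contributes
zero. Hence it suffices to bound $\PP(S_t,\tau>t)$.

Choose $K=[a,b]\subset(0,\infty)$ such that $W\ge2A+3w$ outside $K$. Let $\ell$
be the time spent by $(X,Y)$ in $K^2$ during $[0,t]$. We treat separately the
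events $\{\ell\le t/2\}$ and $\{\ell>t/2\}$.
\smallskip

\emph{Little time in $K^2$.} The sum $W(X_s)+W(Y_s)$ is always at least $-2w$,
and it is at least $2A+2w$ when the pair is outside $K^2$. On
$S_t\cap\{\ell\le t/2\}$ its integral over $[0,t]$ is therefore at least $At$.
Multiplying the inequalities \eqref{eqFK} for $X$ and $Y$, and using $V\ge1$, we
get
\begin{equation}\label{eqfew}
\PP(S_t,\ \ell\le t/2)\le e^{-At}V(x)V(y).
\end{equation}

\emph{Much time in $K^2$.} Let the pair start from $(x',y')\in K^2$, say with
$x'\le y'$. By Lemma \ref{lembasic}(ii) and independence, the event
$\{b<Y_1<b+1<X_1\}$ has probability at least some $\varepsilon\in(0,\frac12]$
depending only on $K$. On this event the paths have met by time $1$, and both
are then above $b$. Using Lemma \ref{lembasic}(i) twice, we obtain for every
$r\ge1$
\begin{equation}\label{eqmeet}
\PP_{x',y'}(S_r,\ \tau\le1)\ge\varepsilon\,u_{r-1}(b)^2
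\ge\varepsilon\,u_r(x')u_r(y')=\varepsilon\,\PP_{x',y'}(S_r).
\end{equation}
In words, given survival, each visit to $K^2$ leads to a meeting with
probability at least $\varepsilon$.

Let $\sigma_0$ be the first time at which the pair is in $K^2$, and let
$\sigma_{j+1}$ be the first such time in $[\sigma_j+1,\infty)$. The event
$E_j=\{\sigma_j\le t-1,\ \sigma_j<\tau\}$ is determined at time $\sigma_j$, and
$E_{j+1}\subset E_j\cap\{\tau>\sigma_j+1\}$. The strong Markov property at
$\sigma_j$ and \eqref{eqmeet} with $r=t-\sigma_j$ give
$\PP(S_t\cap E_{j+1})\le(1-\varepsilon)\PP(S_t\cap E_j)$. Hence
$$
\PP(S_t\cap E_j)\le(1-\varepsilon)^j\,\PP(S_t).
$$
Before $\sigma_j$ the pair spends a time at most $j$ in $K^2$, so
$\sigma_j>t-1$ forces $\ell\le j+1$. For $t\ge2$ it follows that
$\{\tau>t,\ \ell>t/2\}\subset E_j$ with $j=\lfloor t/2\rfloor-1$. Defining
$\alpha$ by $e^{-2\alpha}=1-\varepsilon$, we conclude that
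\begin{equation}\label{eqmany}
\PP(S_t,\ \tau>t,\ \ell>t/2)\le(1-\varepsilon)^{t/2-2}\,\PP(S_t)
\le4e^{-\alpha t}u_t(x)u_t(y).
\end{equation}
This bound is trivial for $t<2$. Adding \eqref{eqfew} and \eqref{eqmany} ends
the proof.
\end{proof}

\section{\bf Exponential convergence to the Yaglom limit}\label{secyaglom}

From now on $\alpha$ is the rate given by Proposition \ref{proptwo} for
$A=2\theta+1$. For a nonzero measure $\rho$ on $(0,\infty)$ with
$\rho(V)<\infty$, set
$$
\rho_t=\frac{\rho P_t}{\rho(u_t)},\qquad N(\rho)=\frac{\rho(V)}{c(\rho)}\ge1 .
$$
When $\rho$ is a probability measure, $\rho_t=\PP_\rho(X_t\in\bullet\mid T_0>t)$.

\begin{theorem}\label{thmyaglom}
There are a probability measure $\nu$ on $(0,\infty)$ and a constant $C$ such
that, whenever $0<\rho(V)<\infty$,
\begin{equation}\label{eqyaglom}
\|\rho_t-\nu\|\le C\,N(\rho)^2e^{-\alpha t},\qquad t\ge0 .
\end{equation}
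Moreover $\nu P_t=e^{-\lambda t}\nu$ for some $\lambda\ge0$, so $\nu$ is a
{\it q.s.d.}
\end{theorem}

\begin{proof}
Integrate \eqref{eqtwo} against $\rho(dx)\rho'(dy)$ and divide by
$\rho(u_t)\rho'(u_t)$. This gives
\begin{equation}\label{eqforget}
\|\rho_t-\rho'_t\|\le4e^{-\alpha t}
+e^{-(2\theta+1)t}\,\frac{\rho(V)\,\rho'(V)}{\rho(u_t)\,\rho'(u_t)} .
\end{equation}
Take $\rho'=\rho P_s$ with $0\le s\le1$, so that $\rho'_t=\rho_{t+s}$. By Lemma
\ref{lembasic}, $\rho'(V)\le e^w\rho(V)$ and
$\rho'(u_t)=\rho(u_{t+s})\ge c(\rho)e^{-\theta(t+1)}$. Since $\alpha<1$,
$$
\|\rho_t-\rho_{t+s}\|\le(4+e^{w+\theta})\,N(\rho)^2e^{-\alpha t}.
$$
Summing over $t,t+1,\dots$, we see that $(\rho_t)$ is Cauchy in total variation,
and that its limit $\nu$ is a probability measure on $(0,\infty)$ satisfying
\eqref{eqyaglom}. The limit does not depend on $\rho$, because for any $\rho'$
the last term of \eqref{eqforget} is at most $N(\rho)N(\rho')e^{-t}$.

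Letting $t\to\infty$ in the identity $\rho_tP_s=\rho_t(u_s)\,\rho_{t+s}$ gives
$\nu P_s=\nu(u_s)\,\nu$ for all $s\ge0$. The function $s\mapsto\nu(u_s)$ is then
multiplicative with values in $(0,1]$, so it has the form $e^{-\lambda s}$.
\end{proof}

The asymptotic behavior of the survival probability follows.

\begin{corollary}\label{coreta}
For each $x>0$, the limit $\eta(x)=\lim_{t\to\infty}e^{\lambda t}u_t(x)$ exists
in $(0,\infty)$, and $\eta$ is nondecreasing. There is a constant $C'$ such that
$e^{\lambda t}u_t\le C'V$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Let $m_t=e^{\lambda t}\rho(u_t)>0$. For $0\le s\le1$, \eqref{eqyaglom} gives
$$
\Big|\frac{m_{t+s}}{m_t}-1\Big|=e^{\lambda s}\,|\rho_t(u_s)-\nu(u_s)|
\le Ce^\lambda N(\rho)^2e^{-\alpha t}.
$$
These bounds are summable over integer $t$. Hence $m_t$ has a limit in
$(0,\infty)$, and
\begin{equation}\label{eqprod}
\sup_{t\ge0}m_t\le\rho(1)\prod_{n\ge0}\big(1+Ce^\lambda N(\rho)^2e^{-\alpha n}\big).
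\end{equation}
The choice $\rho=\delta_x$ defines $\eta(x)$, which is nondecreasing by Lemma
\ref{lembasic}(i). Next choose $\rho=\delta_1+V(x)^{-1}\delta_x$. Then
$\rho(1)\le2$ and $N(\rho)\le(V(1)+1)/c(\delta_1)$, so \eqref{eqprod} bounds
$e^{\lambda t}u_t(x)/V(x)$ independently of $t$ and $x$.
\end{proof}

\section{\bf The $Q$-process and its invariant measure}\label{secQ}

\begin{corollary}\label{corQ}
For $x>0$, $s\ge0$ and every event $\Gamma$ determined by $(X_r)_{r\le s}$,
\begin{equation}\label{eqQ}
\lim_{t\to\infty}\PP_x(\Gamma\mid T_0>t)
=\EE_x\Big[e^{\lambda s}\frac{\eta(X_s)}{\eta(x)};\ \Gamma,\ T_0>s\Big]
=:\QQ_x(\Gamma).
\end{equation}
This defines a continuous Markov process on $(0,\infty)$, whose semigroup is
$R_tf=e^{\lambda t}P_t(\eta f)/\eta$.
\end{corollary}

\begin{proof}
For $t\ge s$, the Markov property gives
$$
\PP_x(\Gamma\mid T_0>t)=
\frac{e^{\lambda s}\,\EE_x\big[e^{\lambda(t-s)}u_{t-s}(X_s);\ \Gamma,\ T_0>s\big]}
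{e^{\lambda t}u_t(x)} .
$$
Since $P_sV(x)<\infty$, Corollary \ref{coreta} and dominated convergence yield
\eqref{eqQ}. The right hand side of \eqref{eqQ} is a measure on
$C([0,s],(0,\infty))$. The left hand side shows that these measures have mass
one and are consistent as $s$ varies. They therefore extend to a law $\QQ_x$ on
$C([0,\infty),(0,\infty))$. By \eqref{eqQ} and the Markov property under
$\PP_x$, we have $\int_\Gamma f(X_{s+t})\,d\QQ_x=\int_\Gamma R_tf(X_s)\,d\QQ_x$
for bounded Borel $f$, which is the last assertion.
\end{proof}

\begin{corollary}\label{corerg}
The measure $\beta(dx)=\eta(x)\,\nu(dx)$ is the unique invariant probability
measure of $(R_t)$, and $\|\rho R_t-\beta\|\to0$ for every probability measure
$\rho$ on $(0,\infty)$.
\end{corollary}

\begin{proof}
From $\nu P_t=e^{-\lambda t}\nu$ we get $\beta R_t=\beta$ and, by Fatou's lemma,
$\beta(1)\le1$. Fix $M$ with $\beta((0,M])>0$. Since $\eta$ is bounded on
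$(0,M]$, Theorem \ref{thmyaglom} shows that for each $x>0$
\begin{equation}\label{eqloc}
R_tf(x)=\frac{e^{\lambda t}u_t(x)}{\eta(x)}\;(\delta_x)_t(\eta f)
\longrightarrow\beta(f),
\qquad\text{uniformly in } 0\le f\le\one_{(0,M]} .
\end{equation}
For $f=\one_{(0,M]}$, bounded convergence gives
$\beta(f)=\beta(R_tf)\to\beta(1)\beta(f)$, so $\beta(1)=1$. As $\delta_xR_t$ and
$\beta$ are both probability measures, \eqref{eqloc} implies
$\limsup_t\|\delta_xR_t-\beta\|\le\beta((M,\infty))$. Let $M\to\infty$, and then
integrate with respect to $\rho(dx)$, to get the convergence. Uniqueness follows
by taking $\rho$ invariant.
\end{proof}

\section{\bf Coming down from infinity and uniqueness of the {\it q.s.d.}}
\label{secinfty}

\begin{proposition}\label{propbounded}
Assume that (L) holds with a bounded $V$. Then $X$ comes down from infinity,
\eqref{eqyaglom} holds for every initial law on $(0,\infty)$, and $\nu$ is the
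only {\it q.s.d.}
\end{proposition}

\begin{proof}
Every law $\rho$ has $\rho(V)<\infty$, so Theorem \ref{thmyaglom} applies to it.
If $\rho$ is a {\it q.s.d.}, then $\rho=\rho_t\to\nu$.

Choose $y$ with $W\ge1$ on $[y,\infty)$. For $x>y$, the probability
$\PP_x(T_y\ge t)$ is nondecreasing in $x$, as in Lemma \ref{lembasic}(i). By
\eqref{eqFK} it is at most $e^{-t}\sup V$, which is less than $1$ for large $t$.
\end{proof}

It remains to find a bounded $V$. We use a weighted version of the function $J$
from the proof of \cite[Proposition 7.6]{CCLMMS}. Write $Q(x)=2\int_1^xq(y)\,dy$.

\begin{lemma}\label{lembounded}
Suppose that $q\to+\infty$ at $0$ and at $\infty$, and that
$\int^\infty dx/q(x)<\infty$. Then (L) holds with a bounded $V$.
\end{lemma}

\begin{proof}
Take $x_0$ such that $q>0$ on $[x_0,\infty)$. Since $Q'=2q$,
$$
\int_y^\infty e^{Q(y)-Q(z)}q(z)\,dz\le\frac12,\qquad
\int_{x_0}^ze^{Q(y)-Q(z)}q(y)\,dy\le\frac12 .
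$$
Together with the inequality $2\le q(z)/q(y)+q(y)/q(z)$, this gives
\begin{equation}\label{eqentrance}
\iint_{x_0<y<z}e^{Q(y)-Q(z)}\,dy\,dz\le\int_{x_0}^\infty\frac{dx}{2q(x)}<\infty .
\end{equation}
Every finite measure on $[x_0,\infty)$ integrates some continuous $k\ge0$ tending
to $+\infty$. Indeed, take $k(z)=\sum_n1\wedge(z-z_n)^+$, where
$z_n\uparrow\infty$ and the mass beyond $z_n$ is at most $2^{-n}$. So we can
choose such a $k$ for which
$$
V(x)=2+2\int_{x_0}^xe^{Q(y)}\int_y^\infty k(z)\,e^{-Q(z)}\,dz\,dy,
\qquad x\ge x_0,
$$
is bounded. Differentiation gives $LV=-k$, whence $W=k/V\to+\infty$ at infinity.
Extend $V$ to a $C^2$ function on $(0,\infty)$ with $V\ge1$ and $V(x)=e^x$ near
$0$. The rest of (L) was checked in Example \ref{exq}.
\end{proof}

\begin{remark}
The method also covers the Kolmogorov diffusions that satisfy hypotheses (H1) and
(H2) of \cite{CCLMMS}, although this is not needed for Theorem \ref{thmmain}.
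Hypothesis (H1) is sure absorption at $0$. It excludes explosion, and by Feller's
test it implies $\iint_{0<y<z<1}e^{Q(y)-Q(z)}\,dy\,dz<\infty$. Near $0$ we may
therefore use the bounded function
$V(x)=2+2\int_0^xe^{Q(y)}\int_y^1k(z)e^{-Q(z)}\,dz\,dy$, for a suitable $k$
tending to $+\infty$ at $0$. Near infinity we may use $e^x$, since
$q\to+\infty$ there by \cite[Proposition 3.1]{CCLMMS}. Thus (L) holds, without
their hypotheses (H3) and (H4). Their entrance condition (H5) is the finiteness of
the double integral in \eqref{eqentrance}, so it allows $V$ to be bounded.

On the other hand, our argument does not identify the optimal rate of
convergence. The spectral method does, see \cite[Proposition 5.5]{CCLMMS}.
\hfill$\diamondsuit$
\end{remark}

\section{\bf Application to the population models}

\begin{proof}[Proof of Theorem \ref{thmmain}]
As in \cite{CCLMMS}, put $X_t=2\sqrt{Z_t/\gamma}$. By It\^o's formula, $X$ solves
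\eqref{eqX} until absorption, with
$$
q(x)=\frac1{2x}-\frac{h(z)}{\sqrt{\gamma z}},\qquad z=\frac{\gamma x^2}{4}.
$$
The map $z\mapsto x$ is an increasing homeomorphism of $[0,\infty)$. It preserves
total variation distances, boundedness of supports and monotonicity of
Radon--Nikodym derivatives, so it is enough to prove the assertions for $X$.

Near $0$ we have $h(z)=O(z)$, hence $q\to+\infty$ at $0$. By \eqref{eqh},
$q\to+\infty$ at infinity too. Example \ref{exq} shows that (L) holds with
$V(x)=e^x$. This function is integrable for every law with bounded support, so
Theorem \ref{thmyaglom} gives (i). Corollaries \ref{corQ} and \ref{corerg} give
(ii), the density being the nondecreasing function $\eta$ of Corollary
\ref{coreta}.

Finally, $dx=dz/\sqrt{\gamma z}$, and $q(x)\ge-h(z)/\sqrt{\gamma z}>0$ for large
$x$. Therefore
$$
\int^\infty\frac{dx}{q(x)}\le\int^\infty\frac{dz}{-h(z)} .
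$$
Under the assumption of (iii), Lemma \ref{lembounded} and Proposition
\ref{propbounded} apply. The measure $\nu$ is the limit of $(\delta_1)_t$, so it
does not depend on the choice of $V$. This proves (iii).
\end{proof}

\end{document}
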